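# The Capture Threshold of a Slow Cosmic String in Schwarzschild Spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract**

A long cosmic string that passes a black hole may be scattered or captured. The boundary between these outcomes has been studied numerically and, at low velocity $v$, to leading order in an approximation scheme. This paper treats the full non-linear equations of motion. For small $v$ it is proved that there is exactly one critical impact parameter, and that

$$\frac{b_c}{M}=\sqrt{\frac{\pi}{2v}}-\frac{9}{16}\sqrt{\frac{2v}{\pi}}-\frac{16}{5}\,v\ln\frac1v+O(v).$$

It is also proved, at every velocity, that a string whose midpoint stays within a bounded distance of the hole settles into one of two static configurations.

## 1 Introduction

This paper concerns an infinite, initially straight test string that approaches a black hole of mass $M$ with velocity $v$ and impact parameter $b$. De Villiers [1] observed numerically that such a string is much harder to trap than a particle. The capture curve was then computed by De Villiers and Frolov [2] and, for rotating holes, by Snajdr and Frolov [3].

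The closest analytic work is that of Page [4,5]. By matching a nearly straight inner string to outgoing waves, he obtained an approximate equation for the midpoint and the estimate

$$b_c=M\sqrt{\pi/2v}+O(M).$$

He also identified an unstable static string as the marginal state. These arguments do not bound their errors or follow the string into the strong field. Nor is it evident that a single threshold exists. Circular strings have a fractal capture boundary [6], and straight strings near rapidly rotating holes show islands of escape [3]. The global existence theorem of He and Kong [7] concerns strings of small arc length and does not address capture.

Here the low-velocity threshold is shown to be unique. The $O(M)$ term left open by Page is shown to vanish, and the next two terms are found. The motion is determined for all time on both sides of the threshold and at the threshold itself.

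## 2 Equations of Motion of a Cosmic String

### 2.1 Characteristic Form

Take $G=c=1$ and isotropic coordinates $X=(x,y,z)$, with $\rho=|X|$. The metric is $-F\,dt^2+Fn^2\,dX\cdot dX$, where

$$F=\Big(\frac{1-M/2\rho}{1+M/2\rho}\Big)^2,\qquad n=\frac{(1+M/2\rho)^3}{1-M/2\rho},\qquad h:=nF=1-\frac{M^2}{4\rho^2}.$$

The horizon is $\rho=M/2$. Write the worldsheet as $X(t,s)$, with a dot for $\partial_t$ and a prime for $\partial_s$. Put

$$V=n\dot X,\qquad T=hX',\qquad N=\nabla\ln n,\qquad H=\nabla\ln h,$$

and use the temporal gauge

$$V\cdot T=0,\qquad |V|^2+|T|^2=1. \tag{1}$$

The induced metric is then proportional to $-F\,dt^2+ds^2/F$. The time component of the Nambu–Goto equations holds identically, and the other components read

$$\partial_t(n^2\dot X)-\partial_s(h^2X')=|V|^2N-|T|^2H. \tag{2}$$

Equation (2) preserves (1). Indeed, with $\mathcal E=\frac12(|V|^2+|T|^2)$ it gives $\partial_t\mathcal E=\partial_s(h^2\dot X\cdot X')$ and $\partial_t(n^2\dot X\cdot X')=\partial_s\mathcal E$.

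The vectors $p=V+T$ and $q=V-T$ have unit length. With $D_\pm=\partial_t\pm F\partial_s$, equation (2) becomes

$$D_-p=f(X,p,q),\qquad D_+q=f(X,q,p), \tag{3}$$

$$n\,f(X,p,q)=|V|^2N-(p\cdot N)V+(p\cdot H)T-|T|^2H .$$

The integral curves of $D_+$ and $D_-$ are called outgoing and incoming characteristics. Along them the Euclidean arc length is $d\lambda=dt/n$. We have $ds/d\lambda=\pm h$, and $dX/d\lambda$ equals $p$ or $q$ respectively. If $\partial$ denotes differentiation in $t$ or in a parameter, then

$$D_-(\partial p)=\partial f+\frac{\partial F}{F}(\dot p-f), \tag{4}$$

and the same formula holds for $q$ with $D_+$.

The initial data are

$$X(0,s)=(-x_0,b,z(s)),\qquad \dot X(0,s)=(v,0,0),\qquad hz'=\sqrt{1-n^2v^2},\quad z(0)=0,$$

with $b\ge0$ and $x_0$ large enough that $nv<1$ on the string.

The metric $n^2dX\cdot dX$ is complete and $|V|\le1$, so the string stays away from the horizon on bounded intervals of $t$. On such intervals $\dot X$ and $X'$ are bounded, and (4) is linear in the next derivatives. The smooth solution therefore exists for all $t\ge0$. Cusps are allowed and reconnection is ignored.

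The solution is symmetric under $(s,z)\to(-s,-z)$, so we consider $s\ge0$. At $s=0$ we have $z=0$, and $q$ is the mirror image of $p$. The midpoint is $\xi(t)=(\xi_1,\xi_2)=X_\perp(t,0)$, where $\perp$ denotes the $(x,y)$ part. Write

$$r=|\xi|,\qquad w=\dot\xi,\qquad k_\pm=(v,0,\pm1/\gamma),\qquad \gamma=(1-v^2)^{-1/2}.$$

### 2.2 Static Strings and Possible Outcomes

Static strings are unit-speed geodesics of the metric [8]

$$h^2dX\cdot dX=dR^2+(R^2-M^2)\,d\Omega^2,\qquad R=\rho+\frac{M^2}{4\rho}.$$

A geodesic with angular momentum $J>0$ turns at $R=\sqrt{J^2+M^2}$. Between its turning point and infinity it sweeps the angle

$$\Theta(J)=\int_0^{\pi/2}\frac{d\varphi}{\sqrt{1+(M/J)^2\cos^2\varphi}}=\frac\pi2-\frac{\pi M^2}{8J^2}\Big(1-\frac{9M^2}{16J^2}+\cdots\Big). \tag{5}$$

The function $\Theta$ increases strictly from $0$ to $\pi/2$. Hence exactly one static string meets $z=0$ orthogonally and has asymptotic direction $k_+$. Its midpoint lies on the positive $x$ axis, and $\cos\Theta(J)=v$. This is Page's marginal string [4].

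We distinguish three outcomes as $t\to\infty$.

- The string **escapes** if $\min_s\rho(t,s)\to\infty$.
- It is **critical** if $X(t,s)$ converges to the marginal string for each $s$.
- It is **captured** if $\rho(t,s_H)\to M/2$ for some $s_H\ge0$ and, for each $s>s_H$, $X(t,s)$ converges to the point in direction $k_+$ with $R=M+s-s_H$.

A captured string thus ends as two radial strings attached to the horizon, which is reached only asymptotically in Schwarzschild time.

**Theorem 1.** *There are constants $v_0,C>0$ with the following property. If $0<v<v_0$ and $x_0\ge Mv^{-4}$, there is a number $b_c>0$ such that the string is captured for $b<b_c$, is critical for $b=b_c$, and escapes for $b>b_c$. Moreover,*

$$\left|\frac{b_c}{M}-\sqrt{\frac{\pi}{2v}}+\frac9{16}\sqrt{\frac{2v}{\pi}}+\frac{16}5\,v\ln\frac1v\right|\le Cv. \tag{6}$$

**Theorem 2.** *For any $0<v<1$, a string for which $r(t)$ is bounded is either captured or critical.*

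## 3 Final States of a Bound String

The following observation holds however strong the field is.

**Lemma 1.** *If $\Phi$ is Lipschitz and $|\nabla\Phi|\le h$, then $s-\Phi(X)$ is non-decreasing along outgoing characteristics and non-increasing along incoming ones.*

*Proof.* Along these curves $ds/d\lambda=\pm h$ and $|d\Phi/d\lambda|\le h$. ∎

We now prove Theorem 2. The plan is to bound the radiated energy and then integrate the equations inward in $s$. It follows Komech's treatment of wave equations with localized non-linearity [9]. Constants in this section may depend on the solution.

**Step 1: the distant string.** Let $\mathcal C$ be the outgoing characteristic from $(0,s_1)$, with $s_1$ large. Consider the region on and beyond $\mathcal C$. As long as $p_3\ge1/(2\gamma)$ and $q_3\le-1/(2\gamma)$ there, $z$ is monotone along characteristics and $z\ge z(0,s_1)$. Since $f=O(z^{-2})$, the vectors $p$ and $q$ change by only $O(1/s_1)$, so these inequalities persist.

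On $\mathcal C$, integration along incoming characteristics gives $p-k_+=O(1/s)$. Also

$$\frac{d}{d\lambda}(s-k_+\cdot X)=\frac12|p-k_+|^2-\frac{M^2}{4\rho^2} \tag{7}$$

along any outgoing characteristic. Hence $s-k_+\cdot X$ is bounded on $\mathcal C$.

Let $\varphi$ be the angle between $X$ and $k_+$. The function $(R-M)\cos\varphi=k_+\cdot X+O(M)$ satisfies the hypothesis of Lemma 1. Therefore $k_+\cdot X\ge s-C$ throughout the region $\Sigma$ between $s=0$ and $\mathcal C$. As $|R'|\le1$ and $r$ is bounded, we obtain

$$s-C\le k_+\cdot X\le\rho\le s+C\quad\text{in }\Sigma. \tag{8}$$

Fix $S>s_1$ large. For $s\ge S$ in $\Sigma$, it follows that $\varphi<\pi/4$. Integrating (3) inward from $\mathcal C$ gives $p-k_+=O(1/s)$ there, uniformly in $t$.

**Step 2: finite radiation.** For $\varphi<\pi/4$ and large $R$, let $\Phi_*$ be the stationary value in $J$ of

$$R-J\varphi+\int_R^\infty\Big[1-\Big(1-\frac{J^2}{a^2-M^2}\Big)^{1/2}\Big]da .$$

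This function satisfies $|\nabla\Phi_*|=h$. When $M=0$ the stationary point is $J=R\sin\varphi$. By the implicit function theorem, $\Phi_*/R$ is a smooth function of $\varphi^2$ and $M^2/R^2$, equal to $\cos\varphi$ at $M=0$. Thus $P=\nabla\Phi_*/h$ obeys

$$P=k_++O(\rho^{-2}),\qquad \nabla P=O(\rho^{-3}).$$

The integral curves of $P$ are static strings with asymptotic direction $k_+$, so $nf(X,P,-P)=-(P\cdot\nabla)P$.

Put $\alpha=p-P$ and $\beta=q+P$. For $s\ge S$ in $\Sigma$,

$$|D_-\alpha|\le Cs^{-2}(|\alpha|+|\beta|),\qquad |\alpha|\le C/s,\qquad \partial_t\Phi_*=\tfrac14F(|\beta|^2-|\alpha|^2). \tag{9}$$

Fix $t_2$, and let $a(s)$ be the integral of $|\alpha|^2dt$ at fixed $s$, from $\mathcal C$ to $t_2$. By (8), $\Phi_*-s$ is bounded. The last relation in (9) then bounds the corresponding integral of $|\beta|^2$ by $C(1+a)$.

Now integrate $\partial_s|\alpha|^2=F^{-1}(\partial_t-D_-)|\alpha|^2$ over $t$. The boundary terms and $\partial_t(1/F)$ are $O(s^{-2})$, so

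$$|da/ds|\le Cs^{-2}(1+a).$$

Since $a=0$ where $\mathcal C$ meets $t=t_2$, the value $a(S)$ is bounded independently of $t_2$. Therefore

$$\int^\infty(|\alpha|^2+|\beta|^2)(t,S)\,dt<\infty, \tag{10}$$

and $\Phi_*(X(t,S))$ converges.

**Step 3: inward integration.** Take any $t_j\to\infty$ for which $X(t_j,S)$ converges. Let $\bar X(s)$ be the static string that passes through the limit at $s=S$ with tangent $P$, and put $\bar T=h\bar X'$. By (10), the time translates of $(X,p,q)$ by $t_j$ converge at $s=S$ to $(\bar X,\bar T,-\bar T)$, locally in $L^1(dt)$.

This convergence propagates inward as long as $\bar X$ is outside the horizon. Suppose that it holds at $s_0$. Because $X$ is uniformly Lipschitz in $t$, it converges there locally uniformly. Since $|R'|\le1$, the translates stay in a compact part of the exterior for $s_0-\sigma\le s\le s_0$, where $\sigma=\frac12(R(\bar X(s_0))-M)$. On that part (3) gives

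$$(\partial_s-F^{-1}\partial_t)(p-\bar T)=O(Z),\qquad(\partial_s+F^{-1}\partial_t)(q+\bar T)=O(Z),\qquad\partial_s(X-\bar X)=O(Z),$$

where $Z=|X-\bar X|+|p-\bar T|+|q+\bar T|$.

Integrate $Z$ over a time interval whose ends move inward at the rate $\max F^{-1}$ as $s$ decreases. The boundary terms have the favourable sign and $\partial_t(1/F)$ is bounded. Gronwall's inequality extends the convergence to $s_0-\sigma$, and the step can be repeated.

There are now two cases.

- If $\bar X$ is not radial, the convergence reaches $s=0$. The conditions there force $\bar X$ to meet $z=0$ orthogonally, so it is the marginal string.
- If $\bar X$ is radial, it points along $k_+$ and cannot meet $z=0$. It must therefore end on the horizon at some $s_H\ge0$.

On each of these two curves, the limit of $\Phi_*$ selects at most one possible limit point of $X(t,S)$. The set of limit points is connected, so it is a single point. Thus the convergence holds as $t\to\infty$, and $S$ was arbitrarily large. In the radial case, $|R'|\le1$ also gives $R(t,s_H)\to M$. This proves Theorem 2. ∎

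## 4 Reduction of the Equations of Motion

From now on $v$ is small and the unit of length is $L=M\sqrt{\pi/8v}$. In these units

$$v=\pi M^2/8,\qquad x_0\ge v^{-3}.$$

Constants implied by $O$ and $\lesssim$ are independent of $v$, $b$, $x_0$ and time.

### 4.1 Bounds on the Worldsheet

Suppose that $r\ge1/8$ on $[0,t_1]$. Let $\Omega$ consist of the points whose outgoing characteristic starts at $(t',0)$ with $t'\le t_1$, or on the initial line, in which case we put $t'=0$. At such a point define

$$d=\min_{[0,t']}r,\qquad\Lambda=d+s.$$

The region $\Omega$ contains the backward characteristics of its points, and $d$ does not decrease as they are followed backward.

**Lemma 2.** *In $\Omega$ we have $\rho\gtrsim\Lambda$ and, for $j=1,2$,*

$$|p-k_+|\lesssim\frac v\Lambda,\qquad|q-k_-|\lesssim\frac vd,\qquad|\partial_t^jp|\lesssim\frac{v^{j+1}}{d^{1/2}\Lambda},\qquad|\partial_t^jq|\lesssim\frac{v^{j+1}}{d^{3/2}}.$$

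*Proof.* Assume that $|p-k_+|+|q-k_-|\le Kv$ up to some time. Along outgoing characteristics $z$ then grows at nearly unit rate, while $X_\perp$ moves at rate $O(Kv)$. Hence $\rho\gtrsim\Lambda$ and $|f|\lesssim(1+MK)v/\Lambda^2$.

Initially $p-k_+$ and $q-k_-$ are $O(Mv/\Lambda)$. Integrate $p$ along incoming characteristics, reflect at $s=0$, and integrate $q$ along outgoing ones. This gives the first two bounds with a factor $1+MK$. For large $K$ and small $v$ the assumption is improved, so it holds throughout.

An $i$th derivative of $f$ in $X$ is $O(v/\Lambda^{2+i})$. If it is further differentiated in $p$ or $q$, it is $O(M/\Lambda^{2+i})$. Also $\dot X=O(v)$ and $\dot F=O(Mv/\Lambda^2)$. Applying (4) once, and then twice using the result for $j=1$, gives

$$|D_-\partial_t^jp|+|D_+\partial_t^jq|\lesssim\frac{v^{j+1}}{d^{1/2}\Lambda^2}+\frac M{\Lambda^2}\big(|\partial_t^jp|+|\partial_t^jq|\big).$$

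By (3), the initial values are $O(v/\Lambda^{j+1})$. These lie within the claimed bounds because $\Lambda\ge v^{-3}$ initially.

Let $K_j$ be the supremum of $d^{3/2}v^{-j-1}(|\partial_t^jp|+|\partial_t^jq|)$ up to a finite time. The same integrations give the remaining bounds with a factor $1+MK_j$. Thus $K_j\lesssim1+MK_j$, and $K_j\lesssim1$. ∎

Substituting in $\dot X=V/n$ and $X'=T/h$ gives

$$\begin{gathered}|\dot X|+|X'_\perp|\lesssim v,\qquad|\dot y|+|y'|\lesssim\frac vd,\qquad|\ddot X|+|\dot X'|\lesssim\frac{v^2}{d^{3/2}},\\ |\partial_t\ddot X|+|\ddot X'|\lesssim\frac{v^3}{d^{3/2}},\qquad|\ddot X+\dot X'|\lesssim\frac{v^2}{d^{1/2}\Lambda}.\end{gathered} \tag{11}$$

### 4.2 Motion of the Midpoint

For the rest of the paper, $d=\min_{[0,t]}r$. Define

$$\tau=vt,\qquad m=4M\ln\frac1v,\qquad\epsilon=mv,\qquad u(\xi)=(1,0)-\frac{\xi}{|\xi|^3},\qquad\zeta=h(r)\,\xi+mw.$$

A planar vector is written $O_*(a)$ if it is $O(a/d)$ and its second component is $O\big(a\,d^{-4/3}+a|\xi_2|d^{-2}\big)$.

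**Lemma 3.** *For $t\le t_1$,*

$$\frac{d\xi}{d\tau}=u(\xi)+O_*(v). \tag{12}$$

*At times when $r\le30d$, with $u$ evaluated at $\zeta$,*

$$\frac{d\zeta}{d\tau}=u+\frac{9M^2}{16}\frac{\zeta}{|\zeta|^5}-\epsilon\,(u\cdot\nabla)u+O_*(Mv). \tag{13}$$

The leading term is Page's midpoint equation [4]. It describes a point sink in a uniform stream.

*Proof.* On the line $s\mapsto(t-s,s)$, equation (2) gives the exact identity

$$\frac d{ds}(\dot X+h^2X')=|T|^2H-|V|^2N+\partial_t\big[(n^2-1)\dot X+(1-h^2)X'\big]. \tag{14}$$

Integrating from $0$ to $t$ yields $w=(v,0)-I_1-I_2+I_3$, where

$$I_1=\int_0^t|T|^2H_\perp\,ds,\qquad I_2=\int_0^t(n^2-1)\ddot X_\perp\,ds,$$

$$I_3=\int_0^t\Big[|V|^2N-2(V\cdot N)V-\partial_t\big((1-h^2)X'\big)\Big]_\perp ds .$$

On this line put $\eta=X_\perp-\xi$. By (11), $|\eta|\lesssim vs$, $|\eta_2|\lesssim vs/d$ and $\rho=\sqrt{r^2+s^2}\,(1+O(v))$. It follows directly that $I_3=O_*(Mv^2)$.

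*The integral $I_1$.* We have $|T|^2=1+O(v^2)$ and $h\,dz/ds=1+O(v^2)$. Hence

$$I_1=\frac{M^2}2\int\frac{X_\perp}{\rho^4}\,dz+O(M^2v^2/d^2).$$

Integrating (14) from $0$ to $s$ gives

$$(\dot X+h^2X')_\perp=w+\frac{M^2}{2}\,\xi\int_0^z\frac{da}{(r^2+a^2)^2}+O(v^2+v^2s/d^{3/2}).$$

Also $\dot X_\perp=w+O(v^2s/d^{3/2})$ and $d\eta/dz=(h^2X'-\dot X)_\perp+O(v^2)$. Therefore

$$\eta=-wz+\frac{M^2\xi}{4r^3}\,z\arctan\frac zr+O(v^2z+v^2z^2/d^{3/2}).$$

Expand $X_\perp/\rho^4$ to first order in $\eta$. The Taylor remainder and the error in $\eta$ contribute $O(M^2v^2/d^2)$ to $I_1$. Extending the integral to infinity costs $O(M^2/(r+t)^2)$, which is $O(Mv^2/d^{3/2})$ because $r+t\ge x_0$.

With $\rho_0^2=r^2+z^2$, the required integrals are

$$\int_0^\infty\frac{dz}{\rho_0^4}=\frac\pi{4r^3},\qquad\int_0^\infty\frac{z\,dz}{\rho_0^4}=\frac1{2r^2},\qquad\int_0^\infty z\arctan\frac zr\,\Big(\frac1{\rho_0^4}-\frac{4r^2}{\rho_0^6}\Big)dz=-\frac\pi{16r^2}.$$

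They give

$$I_1=\frac{v\xi}{r^3}\Big(1-\frac{M^2}{16r^2}\Big)-\frac d{dt}\Big(\frac{M^2\xi}{4r^2}\Big)+O(Mv^2/d^{3/2}). \tag{15}$$

*The integral $I_2$.* Split the range at $1/v$ and at $s_2=(1+d)^2/v$, omitting any part beyond $t$.

The middle part is $O(Mv^2d^{-3/2}\ln(2+d))$. On the outer part write $2\ddot X=(\ddot X+\dot X')-d\dot X/ds$. Use (11) for the first term and integrate the second by parts. The result is $O(Mv/s_2)=O(Mv^2/d^2)$.

The inner part is $O(mv^2/d^{3/2})$. Together with (15), these bounds prove (12).

More precisely, on the inner part

$$\ddot X_\perp=\dot w+O(v^3s/d^{3/2}),\qquad n^2-1=4M/\rho+O(M^2/\rho^2).$$

Since $\operatorname{arsinh}(1/vr)=\ln(1/v)+O(\ln(2+r))$, we obtain

$$I_2=m\dot w+O\big(Mv^2d^{-3/2}\ln(2+r)\big). \tag{16}$$

This also holds if $t<1/v$, because then $r\ge1/v$ and $m\dot w$ is itself within the error.

For $r\le30d$, equations (15) and (16) give

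$$\frac{d\zeta}{d\tau}=(1,0)-\frac\xi{r^3}\Big(1-\frac{M^2}{16r^2}\Big)+O_*(Mv).$$

In terms of $h\xi$, the second term is

$$-\frac{h\xi}{|h\xi|^3}\Big(1-\frac{9M^2}{16|h\xi|^2}\Big)+O(M^4/r^6).$$

Finally, (12) gives $h\xi=\zeta-\epsilon u(\zeta)+O(\epsilon v)$. Substitution proves (13). ∎

As a check, the coefficient $9/16$ agrees with the exact static bending angle (5).

### 4.3 Dependence on the Impact Parameter

Write $\delta=\partial/\partial b$ and $\Delta=\max_{[0,t]}|\delta\xi|$, so that $\Delta\ge1$.

**Lemma 4.** *For $t\le t_1$,*

$$\frac{d\,\delta\xi}{d\tau}=(\delta\xi\cdot\nabla)u(\xi)+O(M\Delta/d^2). \tag{17}$$

*Proof.* Let $K$ be the supremum of $\Lambda|\delta p|/d+|\delta q|$ over times up to $t$, with $\Lambda=d+s$. It is finite by (4). Initially $\delta X=O(1)$, and $\delta p,\delta q=O(Mv/\Lambda^2)$.

Varying $D_+X=p/n$ gives $|D_+\delta X|\lesssim Kd/\Lambda+M|\delta X|/\Lambda^2$. Hence

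$$|\delta X|\lesssim\Delta+Kd\ln(\Lambda/d).$$

By (4) and Lemma 2,

$$|D_-\delta p|\lesssim\frac{v|\delta X|}{\Lambda^3}+\frac{MK}{\Lambda^2}.$$

The bound for $D_+\delta q$ has the additional term $Mv^2|\delta X|/(d^{3/2}\Lambda^2)$. Integration gives $K\lesssim v\Delta/d^2+MK$, so $K\lesssim v\Delta/d^2$.

Now follow the incoming characteristic that ends at $(t,0)$. On it,

$$X=(\xi,s)+O(vs),\qquad\delta X=(\delta\xi,0)+O(Ks+M\Delta/d),$$

with $\xi$ and $\delta\xi$ evaluated at $t$. Equation (4) then reads

$$D_-\delta p_\perp=-\frac{M^2}2(\delta\xi\cdot\nabla_\xi)\frac{\xi}{(r^2+s^2)^2}+O\Big(\frac{Mv\Delta}{d\Lambda^2}\Big).$$

Integrate, using $dt=-ds/F$, and extend the range to infinity as before. The result is $\delta p_\perp=v(\delta\xi\cdot\nabla)u+O(Mv\Delta/d^2)$ at $(t,0)$. Since $w=p_\perp/n$ there, (17) follows. ∎

## 5 Using the Reduced Equation

We now prove Theorem 1. On the $(x,y)$ plane define

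$$\chi=\frac{r+x}{2r},\qquad Q=r^2\chi-1,\qquad\kappa=\frac{2\chi}r .$$

Direct differentiation gives

$$u\cdot\nabla Q=\kappa Q,\qquad u\cdot\nabla\chi=\kappa(1-\chi). \tag{18}$$

The only zero of $u$ is $(1,0)$, which lies on the curve $Q=0$.

### 5.1 The Approach

By (12), $d\xi_1/d\tau\ge1-O(v)$ whenever $\xi_1\le0$ and $d\ge1/8$. The midpoint therefore reaches $\xi_1=-2$, at a time $\tau_0$, and does not return while $d\ge1/8$. Call the interval $[0,\tau_0]$ the *approach*.

During the approach $d\ge|\xi_1|$ and $\int r^{-3}d\tau<1/7$. The second component of (12) gives

$$\xi_2=b\exp\Big(-\int r^{-3}d\tau\Big)+O\big(v(1+b)\big).$$

If $b\ge5$, then $\xi_2(\tau_0)\ge4$, and so $Q>1/2$ at $\tau_0$.

If $b\le5$, then $|\xi_2|\le6$ and $r\le4d$ during the approach. In that case $\partial_yQ$ and $\partial_y^2Q$ are bounded. The quantities $\kappa$, $\partial_xQ=(r+x)^2/2r$ and $\nabla\partial_xQ$ are all $O(r^{-3})$.

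After the approach, call $\{x\ge-2,\ |Q|\le1/2\}$ the *central region*. There $0.7\le r\le3$, $\kappa\ge1/27$ and $\partial_xQ\ge1/54$.

### 5.2 Escape

Suppose that $Q(\xi)\ge1/2$ at some $\tau\ge\tau_0$, with $d\ge1/8$ so far. On the set $\{x\ge-2,\ Q\ge1/2\}$ we have $r>1$, $|\nabla Q|\lesssim r$ and

$$\kappa Q=2Q(Q+1)/r^3\gtrsim r.$$

By (12) and (18), $dQ/d\tau\gtrsim r$. The midpoint stays in this set, Lemmas 2 and 3 hold for all time, and $r\to\infty$. The slope bound in (11) gives $\rho(t,s)\gtrsim r(t)$. The string escapes.

### 5.3 Close Encounters

Suppose instead that $Q(\xi)\le-1/2$ at some $\tau\ge\tau_0$, with $d\ge1/8$ so far. By (12) and (18), this inequality persists while $r\ge1/8$.

The set $\{x\ge-2,\ Q\le-1/2,\ r\ge1/8\}$ is compact and contains no zero of $u$. Since $u=\nabla(x+1/r)$, the function $x+1/r$ increases at a rate bounded below while the midpoint is in this set. Hence $r$ reaches $1/8$ at some first time $t_1$.

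Beyond $t_1$ we use Lemma 1 in place of the reduced equation. Put

$$\Phi_0=vx+\frac{|z|}\gamma+\frac{M^2}{\rho+|z|}.$$

For $z>0$, $\rho\ge2M$ and $v\le1/5$,

$$|\nabla\Phi_0|^2\le1-\frac{2M^2}{\rho(\rho+z)}\Big[\frac1\gamma-v-\frac{M^2}{(\rho+z)^2}\Big]\le1-\frac{M^2}{2\rho^2}\le h^2 .$$

The same bound holds for $z<0$ by symmetry. Let $\Phi=\max(\Phi_0,\,5M-R)$ for $\rho\ge2M$, and $\Phi=5M-R$ for $\rho\le2M$. On $\rho=2M$ we have $\Phi_0\le5M/2<5M-R$. Thus $\Phi$ is continuous and satisfies the hypothesis of Lemma 1.

The outgoing characteristic from $(t_1,0)$ lies in $\Omega$. On it, $s-\Phi$ is bounded above by its limit, and $\Phi-k_+\cdot X\to0$. By (7) and Lemma 2, that limit is

$$-v\xi_1(t_1)-\frac{\pi M^2}{8r(t_1)}+O(v^2)\le\frac v8-8v+O(v^2)<-7v .$$

Every later point $(t,0)$ is reached from this curve by an incoming characteristic. Lemma 1 therefore gives

$$\Phi(X(t,0))>7v\qquad\text{for all }t\ge t_1 .$$

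On the circle $r=1/2$, $z=0$, however, $\Phi\le(\frac12+\frac{16}\pi)v<6v$. The midpoint remains inside this circle forever.

By (5), the midpoint of the marginal string is at $r=1+O(v)$. The string cannot be critical, so by Theorem 2 it is captured.

### 5.4 Location of the Threshold

Take $b\le5$. To absorb the corrections in (13), define

$$\widetilde Q=Q+M^2g_1(\chi)+\epsilon g_2(\chi),$$

$$g_1=\frac9{32}(1+\chi),\qquad g_2=\frac1{1-\chi}\int_\chi^13\sqrt a\,(1-a)\,da .$$

Both functions are $C^1$ on $[0,1]$, and $g_2(0)=4/5$.

For any function $g$, equation (18) gives $u\cdot\nabla g(\chi)-\kappa g=\kappa\frac{d}{d\chi}[(1-\chi)g]$. Also $\partial_rQ=\kappa r^2$. Using $(u\cdot\nabla)u=\frac12\nabla|u|^2$ and $|\nabla\chi|^2=\chi(1-\chi)/r^2$, one finds

$$\nabla Q\cdot(u\cdot\nabla)u=\frac\kappa r\Big(5\chi-3-\frac2{r^2}\Big).$$

Let $U$ be the explicit vector field on the right of (13). Combining these formulas gives

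$$U\cdot\nabla\widetilde Q-\kappa\widetilde Q=-\kappa Q\left\{\frac{9M^2}{16r^2}+\epsilon\Big[\frac{3(1-\chi)}{r(1+r\sqrt\chi)}+\frac2{r^3}\Big]\right\}+O(M^4/r^4).$$

The expression in braces is $O(M^2)$, as is $Q-\widetilde Q$. During the approach and in the central region, we therefore have

$$\frac{d}{d\tau}\widetilde Q(\zeta)=\kappa\,(1+O(M^2))\,\widetilde Q(\zeta)+O(Mv\,r^{-4/3}), \tag{19}$$

and $\widetilde Q(\zeta)=Q(\xi)+O(M^2)$. Initially,

$$\widetilde Q=\frac{b^2-b_*^2}4+O(Mv),\qquad b_*^2:=4-\frac98M^2-\frac{16}5\epsilon. \tag{20}$$

The last term in (19) has integral $O(Mv)$ over the approach. In the central region, $|\widetilde Q|$ grows exponentially once it exceeds a fixed multiple of $Mv$.

Consequently there is a constant $C_1$ such that, if $|b-b_*|\ge C_1Mv$, then $Q(\xi)$ passes $\pm1/2$ with the sign of $b-b_*$. By the preceding subsections, the string escapes for $b\ge b_*+C_1Mv$ and is captured for $b\le b_*-C_1Mv$.

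### 5.5 Uniqueness of the Threshold

The sets of $b$ that lead to escape and to capture are disjoint and non-empty. They are also open. Each is characterized by $Q>1/2$ or $Q<-1/2$ holding at some $\tau>\tau_0$ with $d>1/8$, and the solution depends continuously on $b$.

Hence some $b$ with $|b-b_*|<C_1Mv$ belongs to neither set. Its midpoint stays in the central region, and $\rho\gtrsim1$ on the whole worldsheet. By Theorem 2 the string is critical. Equation (19) shows that any such solution has $Q(\xi)=O(M^2)$ at all times.

It remains to show that there is only one such $b$. For $|b-b_*|\le C_1Mv$, put $A=\delta\,Q(\xi)$. As long as $|Q(\xi)|\le M$, equations (12), (17) and (18) and the bounds of Section 5.1 give

$$\frac{dA}{d\tau}=\kappa A+O(M\Delta\,r^{-4/3}). \tag{21}$$

During the approach, the coefficients in (17) have bounded integrals, so $\Delta\lesssim1$. Since $A(0)=1+O(M)$, equation (21) gives $A\ge1/2$ throughout the approach.

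In the central region, $|\delta\xi|\lesssim|A|+|\delta\xi_2|$. With $\sigma=\tau-\tau_0$, equation (12) gives $|\xi_2|\lesssim e^{-\sigma/27}+v$. The second component of (17) becomes

$$\frac{d\,\delta\xi_2}{d\tau}=-\frac{\delta\xi_2}{r^3}+O\big((e^{-\sigma/27}+M)\Delta\big).$$

Writing $A_{\max}$ for the maximum of $|A|$ since $\tau_0$, we obtain

$$\Delta\lesssim A_{\max}+M\Delta+\int_0^\sigma e^{-\sigma'/27}\Delta\,d\sigma' .$$

Gronwall's inequality yields $\Delta\lesssim A_{\max}$. By (21), $A$ is then increasing, and

$$A\ge\tfrac12e^{\sigma/54}. \tag{22}$$

Suppose that $b_1<b_2$ are both critical. As long as $|Q|\le M$ for all intermediate $b$, the value of $Q$ at a fixed time increases with $b$. It lies between its values at $b_1$ and $b_2$, which are $O(M^2)$. The condition $|Q|\le M$ therefore never fails.

Since $\tau_0$ is bounded on $[b_1,b_2]$, integrating (22) over $b$ shows that the difference of the two values of $Q$ tends to infinity. This is a contradiction.

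There is thus a single critical value $b_c$, with capture below it and escape above it. From (20),

$$b_c=2-\frac9{32}M^2-\frac{16}5Mv\ln\frac1v+O(Mv).$$

Restoring $L=M\sqrt{\pi/8v}$ gives (6) and completes the proof of Theorem 1. ∎

## 6 Discussion

The equations of motion of a slow string were reduced to an equation for its midpoint, with errors that do not grow with the starting distance or the elapsed time. A monotonicity property of the exact equations carried the analysis into the strong field. The resulting threshold is a single value of $b$, so slow strings have no islands of escape or fractal boundary. At any velocity, a string of this family cannot oscillate indefinitely with its midpoint near the hole.

The two corrections in (6) have different origins. The term in $\sqrt v$ comes from the next order of the static bending angle. The logarithm comes from the inertia $n^2-1\simeq4M/\rho$ that gravity adds to the string, summed over the length $L/v$ that responds during the encounter. Both corrections hinder capture.

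Page's interpolation formula for the whole capture curve, quoted in [2,3], contains a constant term of about $-0.32M$ and neither of these corrections. It is therefore asymptotically correct only at leading order. For a slow particle the threshold is approximately $4M/v$, so the ratio of the string and particle thresholds is asymptotic to $\sqrt{\pi v/32}$. This proves, at low velocity, the observation of [1] that strings are harder to trap.

The coefficient of $v$ in (6) has not been determined, and $v_0$ has not been estimated. In particular, the expansion is not claimed to be accurate at the velocity $0.125$ used in [1]. Uniqueness of the threshold at higher velocities remains open. For a string of finite tension, the recoil of the hole eventually matters as $v\to0$ [5], and the results apply in the test-string limit.
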